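\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\BlackBox}{\ensuremath{\blacksquare}}

\title{Short proofs of risk bounds for Gaussian time series\\ under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give short proofs of the four theorems of Butucea, Klockmann and Krivobokova on estimating the covariances and the spectral density of a stationary Gaussian time series under $\alpha$-local differential privacy. Our main concern is the minimax lower bound $(n\alpha^4)^{-1}$ for a covariance coefficient. The known proofs iterate a contraction inequality along the series. We compare white noise with a moving average, in which an innovation has reached at most one earlier data holder when it is used again. A single step then bounds each factor of the likelihood ratio pointwise. The proof takes about a page, has explicit constants, and covers sequentially interactive mechanisms without any change. We also derive the three upper bounds for interactive estimators from one lemma on clipped averages, and make explicit how large $n$ should be in terms of $\alpha$.
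\end{abstract}

\section{Introduction}

Differential privacy \citep{dwork} limits what a published statistic can reveal about one person. In its local form (LDP), every data holder randomizes their own observation before releasing it, and a parameter $\alpha>0$ measures how much the release may depend on the observation. For independent data and small $\alpha$, the typical statistical price is that the sample size $n$ is replaced by $n\alpha^2$ \citep{duchi}. The price can be higher when the object of interest is the dependence between different holders.

To fix the setting, let $(X_t)_{t\in\mathbb Z}$ be a centered stationary Gaussian time series with covariances $\sigma_j=\E[X_0X_j]$ and, when these are summable, spectral density
$$
f(\omega)=\frac1{2\pi}\sum_{j\in\mathbb Z}\sigma_j e^{-\mathtt{i}j\omega},\qquad \omega\in[-\pi,\pi].
$$
Holder $i$ owns $X_i$, for $i=1,\ldots,n$. A mechanism is \emph{sequentially interactive} if each holder may consult the earlier releases, and \emph{non-interactive} otherwise. The targets are a coefficient $\sigma_j$, a value $f(\omega)$, and the function $f$.

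\citet{kroll} obtained non-interactive upper bounds for $f$ in terms of $n\alpha^4$. \citet{bkk}, henceforth BKK, proposed interactive estimators of the three targets, with upper bounds in terms of $n\alpha^2$ for sufficiently large $n$. They also proved that no non-interactive procedure estimates $\sigma_K$, $K\ge1$, faster than $(n\alpha^4)^{-1}$. That proof splits the series into $K$ independent subseries, iterates an inequality for conditional Fisher information along each of them, bounds the information in Gaussian blocks of every length, and ends with the van Trees inequality.

Two later papers sharpen the picture. \citet{ir} determine the exact non-interactive rates for $\sigma_K$ and $f$. Their lower bounds use a reduction to $1$-dependent processes, an iterated contraction of conditional Kullback--Leibler divergences, and a uniform estimate of conditional divergences between Gaussian processes. \citet{ilr} extend these lower bounds to sequentially interactive mechanisms, by a longer iteration supported by several conditional independence lemmas. They conclude that interaction does not improve the dependence on $\alpha$, and point out that the clipping thresholds of BKK are too low when $\alpha$ is small.

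\subsection{Our Contributions}

We reprove the four theorems of BKK, listed in Table~\ref{tab}, without using any lemma from the papers on time series cited above.

The main contribution is the proof of the lower bound, Theorem~\ref{thm:lower}, given in Appendices~\ref{app:ratio} and~\ref{app:lower}. It needs no iterated contraction, no splitting into subseries and no computation with covariance matrices. Its tools are the derivative of the normal density and the Cauchy--Schwarz inequality. The statement is stronger than that of BKK: it holds for every $n$, its constant does not depend on the lag, and it allows interaction. The validity of the bound under interaction is due to \citet{ilr}, and only the proof is new. We do not reprove their lower bounds for $f$ or their sharp rates for large $\alpha$.

The three upper bounds are deduced from Lemma~\ref{lem:clip}. They hold for each $\alpha$ once $n$ exceeds a threshold depending on $\alpha$, with constants free of $\alpha$. This is the sense in which the argument of BKK establishes them. For $\sigma_j$, the lower bound shows that the threshold has to depend on $\alpha$.

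\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|c|c|}
\hline
Bound & Rate, up to logarithms & In BKK & Here\\
\hline
Upper, $\sigma_j$ & $(n\alpha^2)^{-1}$ & Theorem 1 & Theorem~\ref{thm:cov}\\
Upper, $f(\omega)$ & $(n\alpha^2)^{-2r/(2r+1)}$ & Theorem 2 & Theorem~\ref{thm:point}\\
Upper, $f$ & $(n\alpha^2)^{-2s/(2s+2)}$ & Theorem 3 & Theorem~\ref{thm:global}\\
Lower, $\sigma_K$ & $(n\alpha^4)^{-1}$ & Theorem 5 & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Squared-error rates for $\alpha\le1$ and smoothness $s$, with $r=s$ (H\"older) or $r=s-1/2$ (Sobolev). The upper bounds require condition~\eqref{large}. The numbering of BKK is that of the arXiv version.}
\label{tab}
\end{table}

Several ingredients have earlier sources. The processes with a single nonzero lag are the ones used by BKK. Gaining a factor $e^\alpha-1$ by centering a private density goes back to \citet{duchi}. Products of such factors appear in \citet{ag}, for independent vectors whose coordinates are privatized separately. Our covariance estimate~\eqref{onestep} is an elementary relative of the maximal correlation inequality of \citet{gebelein}, and the final two-point step is the argument behind the constrained risk inequality of \citet{bl}. For the upper bounds we keep from BKK the comparison with an unclipped estimator and the use of Jackson's theorem. What we add is the observation that, in the moving average representation, privacy controls the posterior law of the relevant innovation directly.

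\section{Private Samples and Estimators}\label{sec:upper}

Let $s>1/2$. The Sobolev class $W^{s,2}(L)$ is defined by $\sum_j|j|^{2s}\sigma_j^2\le L$. The periodic H\"older class $W^{s,\infty}(L_0,L)$ is defined by $\|f\|_\infty<L$ and $|f^{(\ell)}(x)-f^{(\ell)}(y)|\le L_0|x-y|^{s-\ell}$, where $\ell$ is the largest integer below $s$. As in BKK, both classes are taken with a bound $\|\sigma\|_1=\sum_j|\sigma_j|\le M$. We write $\|\sigma\|_2^2=\sum_j\sigma_j^2$ and $[x]_\tau=(x\wedge\tau)\vee(-\tau)$. The symbol $\lesssim$ hides constants that depend only on the class parameters and on the constants implicit in the choice of $K$ below.

A mechanism draws the $i$-th release from a kernel $Q_i(\cdot\mid X_i,Z_{1:(i-1)})$ with values in a standard Borel space. It is $\alpha$-LDP if changing $X_i$ changes the probability of any event under this kernel by a factor of at most $e^\alpha$. Equivalently, the kernels have positive densities, with respect to measures $\mu_i(\cdot\mid z_{1:(i-1)})$, such that\footnote{Take $\mu_i=Q_i(\cdot\mid0,z_{1:(i-1)})$ and a refining sequence of finite partitions that generates the $\sigma$-field. Let $q_i$ be the upper limit of the ratios $Q_i(C\mid x,z_{1:(i-1)})/\mu_i(C\mid z_{1:(i-1)})$ over the cells $C$ containing $z_i$, with $0/0=1$. It is jointly measurable, satisfies~\eqref{ldp} everywhere, and is a density by martingale convergence.}
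\begin{equation}\label{ldp}
q_i(z_i\mid x,z_{1:(i-1)})\le e^\alpha\, q_i(z_i\mid x',z_{1:(i-1)})\qquad\text{for all }x,x',z_{1:i}.
\end{equation}

\subsection{A Bound for Clipped Averages}

The mechanisms of BKK share a first stage. Fix $\delta>0$ and release
$$
Z_i=[X_i]_\tau+\xi_i,\qquad \tau^2=8\log^{1+\delta}(n),\qquad \xi_i\overset{\mathrm{i.i.d.}}{\sim}\Lap(b),\qquad b=4\tau/\alpha .
$$
For $0\le K\le n/2$, weights $w=(w_0,\ldots,w_K)\in[-2,2]^{K+1}$ and a second threshold $\tilde\tau$, put $N=n-K$ and
$$
V_i(w)=X_i\Big(w_0X_i+\sum_{k=1}^Kw_kZ_{i-k}\Big),\qquad
S(w)=\frac1N\sum_{i=K+1}^n[V_i(w)]_{\tilde\tau},\qquad
T(w)=\sum_{k=0}^Kw_k\sigma_k .
$$
We denote the coordinate vectors by $e_0,\ldots,e_K$. In the second stage, holder $i>K$ privatizes one or several of the numbers $[V_i(w)]_{\tilde\tau}$. Unless stated otherwise, this is done by adding independent noise $\tilde\xi_i\sim\Lap(4\tilde\tau/\alpha)$. In each stage the range of the clipped value is $\alpha/2$ times the Laplace scale, so the two releases together are $\alpha$-LDP.

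In this section, ``sufficiently large $n$'' means that
\begin{equation}\label{large}
(\alpha\wedge1)^2\log^\delta(n)\ge66\vee M
\end{equation}
and that $n$ exceeds a number that does not depend on $\alpha$.

\begin{lemma}\label{lem:clip}
Assume either (a) $\|\sigma\|_1\le M$, or (b) $\|\sigma\|_2\le M$ and $w=e_j$ for some $j$. If~\eqref{large} holds and $\tau^3(\|w\|_2\vee\tau)\le\tilde\tau\le n$, then
$$
\E|S(w)-T(w)|^2\le\frac{4M(M+b^2)\|w\|_2^2+16}{n}.
$$
\end{lemma}

\subsection{Estimation of a Covariance Coefficient}

Take $K=j$, $\tilde\tau=16\log^{1+\delta}(n)\tau^2=2\tau^4$, and
$$
\hat\sigma_j=\frac1N\sum_{i=K+1}^n\big([V_i(e_j)]_{\tilde\tau}+\tilde\xi_i\big).
$$

\begin{theorem}\label{thm:cov}
Let $M_1>0$ and $M=\sqrt{M_1}$. For sufficiently large $n$ and all $0\le j\le n/2$,
$$
\sup_{\|\sigma\|_2^2\le M_1}\E|\hat\sigma_j-\sigma_j|^2\lesssim\frac1n\vee\frac{\log^{4+4\delta}(n)}{n\alpha^2}.
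$$
\end{theorem}

For $j\ge1$ this is exactly the estimator of BKK. For $j=0$ their display clips $X_i^2$ at $\tau$, and we read $\tilde\tau$ instead. A correction is needed there, because clipping at $\tau$ leaves a bias of at least $\Pr(X_1^2>\tau+1)$, which is $n^{-o(1)}$ when $\delta<1$.

\subsection{Pointwise Estimation}

Let $a_k=2(1-|k|/K)_+-(1-2|k|/K)_+$ be the de la Vall\'ee Poussin weights. Take $w_0=1$, $w_k=2a_k\cos(k\omega)$ for $1\le k\le K$, $\tilde\tau^2=1024\tau^6(K+1)$, and
$$
\hat f_K(\omega)=\frac1{2\pi N}\sum_{i=K+1}^n\big([V_i(w)]_{\tilde\tau}+\tilde\xi_i\big).
$$

\begin{theorem}\label{thm:point}
Let $(\mathcal F,r)$ be $(W^{s,\infty}(L_0,L),s)$ or $(W^{s,2}(L),s-1/2)$, and let $K\asymp\{1/n\vee\tau^6/(n\alpha^2)\}^{-1/(2r+1)}$. For sufficiently large $n$ and every $\omega$,
$$
\sup_{f\in\mathcal F}\E|\hat f_K(\omega)-f(\omega)|^2\lesssim\Big\{\frac1n\vee\frac{\log^{3+3\delta}(n)}{n\alpha^2}\Big\}^{\frac{2r}{2r+1}}.
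$$
\end{theorem}

\subsection{Global Estimation}

Here the second stage is the hypercube mechanism of \citet{duchi}, in the corrected form of \citet{bds}. We use only the following properties, established in those papers. For $d\ge3$ and $\beta\le1$, it is a $\beta$-LDP mechanism that maps $x\in[-\tilde\tau,\tilde\tau]^d$ to a random vector with mean $x$, whose coordinates are at most $C\tilde\tau\sqrt d/\beta$ in absolute value, for a universal constant $C$.

Take $\tilde\tau=2\tau^4$. Holder $i>K$ applies this mechanism to $([V_i(e_j)]_{\tilde\tau})_{j=0}^K$ and releases the result $\check Z_i$. We use $\beta=\alpha/2$, so that the total budget is $\alpha$; the choice $\beta=\alpha$ changes only constants in the risk. Set
$$
\check\sigma_j=\frac1N\sum_{i=K+1}^n\check Z_{i,|j|},\qquad \check f_K(\omega)=\frac1{2\pi}\sum_{|j|\le K}\check\sigma_je^{-\mathtt{i}j\omega}.
$$

\begin{theorem}\label{thm:global}
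Let $\mathcal F$ be either class, $\alpha\le1$ and $K\asymp(n\alpha^2/\tilde\tau^2)^{1/(2s+2)}$. For sufficiently large $n$,
$$
\sup_{f\in\mathcal F}\E\|\check f_K-f\|_2^2\lesssim\Big(\frac{\log^{4+4\delta}(n)}{n\alpha^2}\Big)^{\frac{2s}{2s+2}}.
$$
\end{theorem}

BKK also need $\alpha<1$ to bound the output of the hypercube mechanism. In this range, the non-private terms that appear in their choice of $K$ and in their rate are inactive.

\section{The Lower Bound for a Covariance Coefficient}\label{sec:lower}

From now on $Z_i$ denotes everything released by holder $i$, and $\mathcal Q_\alpha$ is the class of all sequentially interactive $\alpha$-LDP mechanisms. It contains the non-interactive ones. This section is independent of the estimators above.

\subsection{A Likelihood Ratio Inequality for Dependent Data}

Let $(\varepsilon_t)_{t\in\mathbb Z}$ be independent standard normal variables, $K\ge1$ and $\theta\ge0$. For a mechanism in $\mathcal Q_\alpha$, let $P_1$ be the law of $Z_{1:n}$ when
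$$
X_t=\varepsilon_t+\theta\varepsilon_{t-K},
$$
and let $P_0$ be its law when the $X_t$ are independent $\mathcal N(0,1+\theta^2)$ variables. We write $\E_1$ and $\E_0$ for the corresponding expectations.

\begin{lemma}\label{lem:ratio}
The likelihood ratio $\Lambda=dP_1/dP_0$ satisfies
$$
\E_0[\Lambda^2]\le\big\{1+\theta^2(e^\alpha-1)^4\big\}^n .
$$
\end{lemma}

The observation $X_i$ is linked to the past only through the innovation $\varepsilon_{i-K}$, which has entered at most one earlier observation. Privacy of that observation keeps the posterior density of $\varepsilon_{i-K}$ within a factor $e^\alpha$ of its prior density. Privacy of $X_i$ supplies a second factor $e^\alpha-1$, so the $i$-th factor of $\Lambda$ is within $\theta(e^\alpha-1)^2$ of one. Interaction plays no role, because the argument is carried out for a fixed transcript.

\subsection{The Minimax Bound}

\begin{theorem}\label{thm:lower}
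For all $n,K\ge1$ and all $\alpha,M_1>0$,
$$
\inf_{Q\in\mathcal Q_\alpha}\ \inf_{\hat\sigma_K}\ \sup_{\|\sigma\|_2^2\le M_1}\E|\hat\sigma_K-\sigma_K|^2\ \ge\ \frac{M_1}{48}\Big\{1\wedge\frac1{n(e^\alpha-1)^4}\Big\}.
$$
In particular, if $\alpha\le1$ and $n\alpha^4\ge1$, the minimax risk is at least $M_1/(432\,n\alpha^4)$.
\end{theorem}

Restricting the first infimum to non-interactive mechanisms gives Theorem~5 of BKK.

Theorems~\ref{thm:cov} and~\ref{thm:lower} are compatible, since~\eqref{large} implies $\log^{4+4\delta}(n)/\alpha^2\ge1/\alpha^4$. For $\alpha=n^{-1/4}$, however, the risk of every procedure is at least $M_1/432$, while the right-hand side in Theorem~\ref{thm:cov} tends to zero. Hence Theorem~\ref{thm:cov} cannot hold for $j\geq1$ with a threshold on $n$ that is free of $\alpha$, in agreement with \citet{ilr}.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:clip}}

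Write $S=S(w)$ and $T=T(w)$, and define the unclipped quantities
$$
Y_i=\sum_{k=0}^Kw_kX_{i-k}+\sum_{k=1}^Kw_k\xi_{i-k},\qquad S^0=\frac1N\sum_{i=K+1}^nX_iY_i,
$$
so that $\E S^0=T$. In both cases (a) and (b), we have $\sigma_0\le M$, $|T|\le M\|w\|_2$, and the Gaussian part of $Y_i$ has variance at most $M\|w\|_2^2$.

\emph{Variance without clipping.} Let $\Sigma$ be the covariance matrix of $X=X_{1:n}$. Let $A$ be the $n\times n$ matrix with $A_{i,i-k}=w_k$ for $i>K$ and $0\le k\le K$, and zeros elsewhere. Let $A'$ be $A$ with its diagonal set to zero. Then $NS^0=X^\top AX+X^\top A'\xi$, and the two terms are uncorrelated. A quadratic form with matrix $H$ in a standard Gaussian vector has variance at most $2\|H\|_F^2$, and $\Var(\xi_i)=2b^2$. Therefore
$$
\Var(NS^0)\le2\|\Sigma^{1/2}A\Sigma^{1/2}\|_F^2+2b^2\|\Sigma^{1/2}A'\|_F^2\le2NM(M+b^2)\|w\|_2^2 .
$$
In case (a), the last step uses $\|\Sigma\|_{\mathrm{op}}\le M$ and $\|A'\|_F^2\le\|A\|_F^2=N\|w\|_2^2$. In case (b), the first squared norm equals $\sum_{i,i'>K}\sigma_{i-i'}^2\le NM^2$, and the second is at most $N\sigma_0$.

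\emph{Probability of clipping.} Put $a=\alpha\wedge1$, $u=\|w\|_2\vee\tau$ and $\lambda=a^2/(66u)$. For $|tb|\le1/2$ we have $\E e^{t\xi_i}=(1-t^2b^2)^{-1}\le e^{2t^2b^2}$. Since $|\lambda w_kb|\le1/2$, and $M\le\tau^2$ by~\eqref{large},
$$
\E e^{\pm\lambda Y_i}\le\exp\{\lambda^2u^2(M/2+2b^2)\}\le\exp(33\lambda^2u^2\tau^2/a^2)=\exp(a^2\tau^2/132).
$$
As $\lambda\tau^2u=a^2\tau^2/66$, Markov's inequality and~\eqref{large} give
$$
\Pr(|Y_i|>\tau^2u)\le2e^{-a^2\tau^2/132}\le2n^{-4},\qquad \Pr(|X_i|>\tau)\le2e^{-\tau^2/(2M)}\le2n^{-4}.
$$
Outside an event of probability at most $4n^{-3}$, none of these exceedances occurs. Then $V_i(w)=X_iY_i$ and $|V_i(w)|\le\tau^3u\le\tilde\tau$ for all $i>K$, so $S=S^0$. On the exceptional event we still have $|S-T|\le\tilde\tau+M\|w\|_2\le2\tilde\tau\le2n$. Hence $\E|S-T|^2\le\Var(S^0)+16/n$, and $N\ge n/2$ gives the claim. \hfill\BlackBox

\subsection{Proof of Theorem~\ref{thm:cov}}

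The difference $\hat\sigma_j-S(e_j)$ is centered, independent of $S(e_j)$, and has variance $32\tilde\tau^2/(N\alpha^2)$. For large $n$, Lemma~\ref{lem:clip}(b) applies and gives
$$
\E|\hat\sigma_j-\sigma_j|^2\lesssim\frac1n+\frac{\tau^2+\tilde\tau^2}{n\alpha^2}.
$$
It remains to note that $\tau^2\le\tilde\tau^2\asymp\log^{4+4\delta}(n)$. \hfill\BlackBox

\subsection{Proof of Theorem~\ref{thm:point}}

Let $\rho=1/n\vee\tau^6/(n\alpha^2)$. Under~\eqref{large}, $K$ equals $n^{1/(2r+1)}$ up to logarithmic factors, and $r>0$. Also $\|w\|_2^2\le4(K+1)$. Thus Lemma~\ref{lem:clip}(a) applies for large $n$. Adding the variance of the second noise as before,
$$
\E\Big|\hat f_K(\omega)-\frac{T(w)}{2\pi}\Big|^2\lesssim K\rho,\qquad\text{where}\quad T(w)=\sum_{|k|\le K}a_k\sigma_ke^{-\mathtt{i}k\omega}.
$$

We claim that $|T(w)/(2\pi)-f(\omega)|\lesssim K^{-r}$. Note that $0\le a_k\le1$, with $a_k=1$ for $|k|\le K/2$. In the Sobolev case the error is at most $\sum_{|k|>K/2}|\sigma_k|\lesssim K^{1/2-s}$, by the Cauchy--Schwarz inequality. In the H\"older case, Jackson's theorem \citep[Chapter~III, \S13]{zygmund} provides, for each $m\ge1$, a trigonometric polynomial $t_m$ of degree at most $m$ with
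\begin{equation}\label{jackson}
\|f-t_m\|_\infty\le C_sL_0\,m^{-s}.
\end{equation}
Each multiplier $(1-|k|/c)_+$, $c>0$, acts by convolution with a probability density, the Fej\'er kernel on $\mathbb R$. So the multiplier $(a_k)$ has norm at most $3$ for the supremum norm. It fixes $t_{\lfloor K/2\rfloor}$, and the error is therefore at most $4\|f-t_{\lfloor K/2\rfloor}\|_\infty\lesssim K^{-s}$.

The risk is thus $\lesssim K\rho+K^{-2r}\asymp\rho^{2r/(2r+1)}$. \hfill\BlackBox

\subsection{Proof of Theorem~\ref{thm:global}}

For large $n$ we have $2\le K\le n/2$. Given $X$ and $\xi$, the vectors $\check Z_i$ are independent. Hence, for $0\le j\le K$, the variable $\check\sigma_j$ has conditional mean $S(e_j)$ and conditional variance $\lesssim K\tilde\tau^2/(n\alpha^2)$. This dominates the bound of Lemma~\ref{lem:clip} for $w=e_j$, so Parseval's identity gives
$$
\E\|\check f_K-f\|_2^2\lesssim\frac{K^2\tilde\tau^2}{n\alpha^2}+\sum_{|j|>K}\sigma_j^2 .
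$$
The last sum is at most $LK^{-2s}$ in the Sobolev case. In the H\"older case it is at most $2\pi\|f-t_K\|_2^2\lesssim K^{-2s}$, by~\eqref{jackson}. The choice of $K$ balances the two terms. \hfill\BlackBox

\subsection{Proof of Lemma~\ref{lem:ratio}}\label{app:ratio}

Put $\eta=e^\alpha-1$. Fix a transcript $z_{1:n}$ and abbreviate $q_t(x)=q_t(z_t\mid x,z_{1:(t-1)})$. Let $X_t=\varepsilon_t+\theta\varepsilon_{t-K}$, and let $\E$ denote expectation over the innovations, with the transcript held fixed. The two models have the same one-dimensional marginals, so the densities of $Z_{1:i}$ under $P_1$ and $P_0$ are
$$
\E\prod_{t\le i}q_t(X_t)\qquad\text{and}\qquad\prod_{t\le i}\E\, q_t(X_t).
$$
Thus $\Lambda=R_1\cdots R_n$, where the ratio of the two conditional densities of $Z_i$ given $Z_{1:(i-1)}$ is
$$
R_i=\frac{\E[q_i(X_i)\,\Pi]}{\E[q_i(X_i)]\;\E[\Pi]},\qquad \Pi=\prod_{t<i}q_t(X_t).
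$$

Fix $i$, write $Y=\varepsilon_{i-K}$, and set
$$
g(x)=\frac{q_i(x)}{\E[q_i(X_i)]},\qquad h(y)=\frac{\E[\Pi\mid Y=y]}{\E[\Pi]}.
$$
The product $\Pi$ does not involve $\varepsilon_i$. It involves $Y$ only through the factor with $t=i-K$, and not at all if $i\le K$. By~\eqref{ldp}, any two values of $h$ are therefore within a factor $e^\alpha$ of each other, and the same holds for $g$. Since $\E g(X_i)=\E h(Y)=1$, we get
$$
|g-1|\le\eta,\qquad|h-1|\le\eta,\qquad R_i=\E[g(\varepsilon_i+\theta Y)\,h(Y)].
$$

Let $G(y)=\E g(\varepsilon_i+y)=\int g(x)\varphi(x-y)\,dx$, with $\varphi$ the standard normal density. Differentiating $\varphi$ gives $G'(y)=\E[\varepsilon_i\{g(\varepsilon_i+y)-1\}]$, so $|G'|\le\eta$. Using $\E G(\theta Y)=\E h(Y)=1$, we obtain
\begin{equation}\label{onestep}
|R_i-1|=\big|\E\big[\{G(\theta Y)-G(0)\}\{h(Y)-1\}\big]\big|\le\theta\eta^2\,\E|Y|\le\theta\eta^2 .
\end{equation}

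This holds for every transcript. As a ratio of conditional densities, $R_i$ satisfies $\E_0[R_i\mid Z_{1:(i-1)}]=1$, whence $\E_0[R_i^2\mid Z_{1:(i-1)}]\le1+\theta^2\eta^4$. The tower property gives $\E_0[\Lambda^2]\le(1+\theta^2\eta^4)^n$. \hfill\BlackBox

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $\theta^2=1\wedge\{n(e^\alpha-1)^4\}^{-1}$ and $v=\sqrt{M_1/6}$, and multiply both processes of Section~\ref{sec:lower} by $\sqrt v$. Their lag-$K$ covariances become $v\theta$ and $0$, and both satisfy
$$
\|\sigma\|_2^2\le v^2\{(1+\theta^2)^2+2\theta^2\}\le M_1 .
$$
Rescaling the input of a mechanism preserves~\eqref{ldp}, so Lemma~\ref{lem:ratio} gives $\E_0[\Lambda^2]\le(1+1/n)^n\le e$. If an estimator $\hat\sigma_K$ has risk at most $\Delta^2$ under both processes, then by the Cauchy--Schwarz inequality
$$
v\theta\le\big|\E_1[\hat\sigma_K]-v\theta\big|+\big|\E_0[\Lambda\hat\sigma_K]\big|\le(1+\sqrt e)\,\Delta .
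$$
Since $(1+\sqrt e)^2<8$, we conclude that $\Delta^2\ge M_1\theta^2/48$. The last assertion follows from $(e^\alpha-1)^4\le9\alpha^4$ for $\alpha\le1$. \hfill\BlackBox

\end{document}
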